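\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Universal Fisher Information Bound for Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barletta and Dytso recently bounded the Fisher information matrix of a
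discrete Gaussian location mixture from below by
$\rme^{-2H}\max\{2/\pi,H/\pi^2\}$ times the identity, where $H$ is the
order-two R\'enyi entropy of the weights. We give a short, self-contained
proof of their theorem. The main step replaces a pointwise estimate of the
characteristic function by Plancherel's identity, which gains a factor of the
square root of the Fisher information in the error term. One convexity
inequality then covers all frequencies and all values of $H$, and the constant
$1/\pi^2$ improves to $1/6$. As a complement, we show that the optimal
constant tends to $6/\pi^2$ as $H\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let a discrete random variable $X$ with masses $\{p_j\}$ be observed in
independent Gaussian noise:
\begin{equation}
Y=X+Z,\qquad Z\sim\cN(0,1).
\end{equation}
If $X$ takes at most $K$ values, Stam's inequality \cite{stam} implies that the
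Fisher information of $Y$ satisfies $J(Y)\ge K^{-2}$. Barletta and Dytso
\cite[Thm.~1]{BD} discovered that this estimate misses a logarithm. With
$H_2(X)=-\log\sum_jp_j^2$, they proved that
\begin{equation}
J(Y)\ge \rme^{-2H_2(X)}\max\left\{\frac2\pi,\frac{H_2(X)}{\pi^2}\right\},
\label{eq:BD}
\end{equation}
and that, in any dimension, the same bound holds for every eigenvalue of the
Fisher information matrix. They deduced that the least favorable prior for a
normal mean in $[-R,R]$ has $\Omega(R\sqrt{\log R})$ atoms.

The purpose of this paper is to give a simpler proof of that theorem. Writing
$J=J(Y)$, we show in a few lines that, for every $T>0$,
\begin{equation}
T\rme^{-H_2(X)}\le \pi\sqrt J\left(1+\frac{\rme^{T^2}}{T^2}J\right).
\label{eq:intro_key}
\end{equation}
The logarithmic gain in \eqref{eq:BD} follows on setting $T^2=2H_2(X)$.

\subsection{Literature Review}
The only earlier proof of \eqref{eq:BD} that we know is the original one in
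\cite{BD}. It bounds the collision probability $\sum_jp_j^2$ by an integral of
$|\varphi_X|^2$, where $\varphi_X$ is the characteristic function, and inserts
Zhang's pointwise inequality \cite{zhang}
\begin{equation}
|\varphi_Y(t)|^2\le\frac{J}{J+t^2}.
\label{eq:zhang}
\end{equation}
The cases $H_2\le6$ and $H_2\ge6$ are treated separately. In the second, the
integral is cut off at $T^2=H_2+\frac12\log H_2$ and divided into three
ranges, and the lower-order terms are compared numerically. The vector case
uses the density of the directions along which projection is injective on the
atoms.

We keep three ideas from \cite{BD}: the Fourier bound on the collision
probability, the argument for the term $2/\pi$, and the use of one-dimensional
projections. The first is a form of Esseen's method for concentration
functions \cite{esseen}, and the last rests on data processing for Fisher
information \cite{zamir}. In place of \eqref{eq:zhang}, we use the fact that
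Fisher information controls the $L^2$ norms of a density and of its
derivative, which can be found in Bobkov, Chistyakov and G\"otze
\cite[Sec.~2]{BCG}. Thus each ingredient is known, and the contribution is
their combination in \eqref{eq:intro_key}.

Fourier methods also underlie the lower bounds of Ma, Wu and Yang \cite{MWY}
on approximation by finite Gaussian mixtures. An $L^2$ version of their
method, for the $\chi^2$ divergence on the circle, is applied to the
amplitude-constrained Gaussian channel in \cite{WBD}.

\subsection{Contributions}
The remaining sections contain the following:
\begin{enumerate}
\item Section~\ref{sec:prelim} proves the three elementary facts that we need.
\item Section~\ref{sec:main} treats the Fisher information bound:
\begin{itemize}
\item Section~\ref{sec:proof} proves the full matrix statement of
\cite[Thm.~1]{BD}, with $1/6$ in place of $1/\pi^2$. The proof needs neither
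\eqref{eq:zhang}, nor a splitting of the integral, nor an entropy threshold,
nor generic directions.
\item Section~\ref{sec:constant} identifies the optimal constant for large
entropy. This complement, proved in the Appendix, plays no part in the proof
of the theorem.
\end{itemize}
\end{enumerate}

\subsection{Notation}
We follow the notation of \cite{BD} and use natural logarithms. For a random
vector $\bfY\in\bbR^n$ with smooth positive density $f_{\bfY}$, let
$\rho_{\bfY}=\nabla\log f_{\bfY}$ and
\begin{equation}
\bfJ(\bfY)=\bbE\big[\rho_{\bfY}(\bfY)\rho_{\bfY}(\bfY)^\top\big].
\end{equation}
For $n=1$ this is $J(Y)=\int (f_Y')^2/f_Y$. The symbol $\succeq$ is the
positive-semidefinite order, $\phi$ is the standard Gaussian density, and
$\varphi_X(t)=\bbE[\rme^{\rmi tX}]$. Integrals without limits are over $\bbR$.
An independent copy of $\bfX$ is denoted by $\bfX'$, so that
$\rme^{-H_2(\bfX)}=\bbP(\bfX=\bfX')>0$ when $\bfX$ is discrete. Throughout,
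$\bfZ\sim\cN(0,\bfI_n)$ and $Z\sim\cN(0,1)$ are independent of the variable to
which they are added. No moment assumptions are made.

\section{Preliminary Inequalities}\label{sec:prelim}

\subsection{Fisher Information and Projections}
The first lemma reduces the matrix bound to a scalar one. It also shows that
all Fisher informations below are finite.

\begin{lemma}\label{lem:projection}
Let $\bfY=\bfX+\bfZ$. Then, for every unit vector $\bfu$,
\begin{equation}
J(\bfu^\top\bfY)\le\bfu^\top\bfJ(\bfY)\bfu\le1.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Differentiating $f_{\bfY}(\bfy)=\bbE[\phi(\bfy-\bfX)]$ gives the standard
formula $\rho_{\bfY}(\bfY)=-\bbE[\bfZ\mid\bfY]$, which applies equally to the
scalar model $\bfu^\top\bfY=\bfu^\top\bfX+\bfu^\top\bfZ$. The three quantities
are therefore the second moments of $\bbE[\bfu^\top\bfZ\mid\bfu^\top\bfY]$, of
$\bbE[\bfu^\top\bfZ\mid\bfY]$ and of $\bfu^\top\bfZ$. They are ordered as
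claimed by the conditional Jensen inequality.
\end{IEEEproof}

\subsection{Fisher Information and Plancherel's Identity}
The next lemma is our substitute for \eqref{eq:zhang}; compare
\cite[Sec.~2]{BCG}.

\begin{lemma}\label{lem:plancherel}
Let $Y=X+Z$ have density $f$, and let $J=J(Y)$. Then
\begin{equation}
2\|f\|_\infty\le\sqrt J
\label{eq:sup}
\end{equation}
and, for every $\lambda\ge0$,
\begin{equation}
\int(1+\lambda t^2)|\varphi_Y(t)|^2\,\rmd t\le\pi\sqrt J\,(1+\lambda J).
\label{eq:plancherel}
\end{equation}
\end{lemma}

\begin{IEEEproof}
The density $f(y)=\bbE[\phi(y-X)]$ vanishes at $\pm\infty$, and both $f$ and
$f'$ are bounded and integrable. By Cauchy--Schwarz and $\int f=1$,
\begin{equation}
2f(y)=\int_{-\infty}^yf'-\int_y^\infty f'\le\int|f'|\le\sqrt J.
\end{equation}
By Plancherel's identity, the left-hand side of \eqref{eq:plancherel} equals
\begin{equation}
2\pi\int\big(f^2+\lambda(f')^2\big)
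\le2\pi\|f\|_\infty\int\left(f+\lambda\frac{(f')^2}{f}\right)
\le\pi\sqrt J\,(1+\lambda J).
\label{eq:plancherel_step}
\end{equation}
\end{IEEEproof}

\subsection{Collision Probability and the Fej\'er Kernel}
The last lemma is essentially the scalar case of \cite[Prop.~2]{BD}.

\begin{lemma}\label{lem:fejer}
For every real random variable $X$ and every $T>0$,
\begin{equation}
T\,\bbP(X=X')\le\int_{-T}^T|\varphi_X(t)|^2\,\rmd t.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The function $k(x)=\int_{-T}^T(1-|t|/T)\rme^{\rmi tx}\,\rmd t$ equals $T$ at
$x=0$ and $2(1-\cos Tx)/(Tx^2)\ge0$ elsewhere. Since
$\bbE[\rme^{\rmi t(X-X')}]=|\varphi_X(t)|^2$,
\begin{equation}
T\,\bbP(X=X')\le\bbE[k(X-X')]
=\int_{-T}^T\left(1-\frac{|t|}T\right)|\varphi_X(t)|^2\,\rmd t
\le\int_{-T}^T|\varphi_X(t)|^2\,\rmd t.
\end{equation}
\end{IEEEproof}

\section{The Fisher Information Bound for Gaussian Mixtures}\label{sec:main}

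\subsection{Proof of the Matrix Bound}\label{sec:proof}
Since $1/6>1/\pi^2$, the following statement contains \cite[Thm.~1]{BD}.

\begin{theorem}[Barletta--Dytso bound with constant $1/6$]\label{thm:main}
For every discrete random vector $\bfX\in\bbR^n$ and every $\epsilon>0$,
\begin{equation}
\bfJ\left(\bfX+\frac1{\sqrt\epsilon}\bfZ\right)\succeq
\epsilon\,\rme^{-2H_2(\bfX)}
\max\left\{\frac2\pi,\frac{H_2(\bfX)}6\right\}\bfI_n.
\label{eq:main}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put $H=H_2(\bfX)$ and $\eta=\rme^{-H}$. Fix a unit vector $\bfu$, and let
\begin{equation}
X=\sqrt\epsilon\,\bfu^\top\bfX,\qquad Y=X+\bfu^\top\bfZ,\qquad J=J(Y).
\end{equation}
The matrix on the left of \eqref{eq:main} equals
$\epsilon\,\bfJ(\sqrt\epsilon\bfX+\bfZ)$. By Lemma~\ref{lem:projection}, it is
therefore enough to show that $J\ge2\eta^2/\pi$ and $J\ge H\eta^2/6$. Because
$X$ is a function of $\bfX$, we have $\bbP(X=X')\ge\eta$.

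In particular, $X$ has an atom of mass at least $\eta$. At that point the
density of $Y$ is at least $\eta/\sqrt{2\pi}$, so \eqref{eq:sup} gives
$J\ge2\eta^2/\pi$.

For the second bound, which is trivial if $H=0$, let $T>0$ and
$\lambda=\rme^{T^2}/T^2$. Convexity of the exponential on $[0,T^2]$ shows that
$\rme^{t^2}\le1+\lambda t^2$ for $|t|\le T$. Since
$|\varphi_X(t)|^2=\rme^{t^2}|\varphi_Y(t)|^2$, Lemmas~\ref{lem:fejer}
and~\ref{lem:plancherel} give
\begin{equation}
T\eta\le\int_{-T}^T\rme^{t^2}|\varphi_Y(t)|^2\,\rmd t
\le\int(1+\lambda t^2)|\varphi_Y(t)|^2\,\rmd t
\le\pi\sqrt J\,(1+\lambda J).
\label{eq:key}
\end{equation}
Now take $T^2=2H$. Then $\lambda=(T\eta)^{-2}$, and \eqref{eq:key} reads
\begin{equation}
1\le\pi\sqrt x\,(1+x),\qquad\text{where } x=\lambda J=\frac{J}{2H\eta^2}.
\end{equation}
The right-hand side increases with $x$, and at $x=1/12$ it equals
$13\pi/\sqrt{1728}$, which is less than $1$ because $13\pi<41<\sqrt{1728}$.
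Hence $x>1/12$, that is, $J>H\eta^2/6$.
\end{IEEEproof}

\begin{rem}
The following comparison explains why such crude estimates suffice. If
\eqref{eq:zhang} is used on $[-T,T]$ instead of Lemma~\ref{lem:plancherel}, the
error term $\pi\lambda J^{3/2}$ in \eqref{eq:key} becomes $2T\lambda J$. In the
critical range, $J$ is about $\rme^{-2H}$, so this error term permits only
$T^2\approx H$. At that cutoff the main term $\pi\sqrt J$ alone gives exactly
the constant $1/\pi^2$, and the lower-order terms must be tracked carefully.
The extra factor $\sqrt J$ from Plancherel's identity permits $T^2=2H$, which
leaves room to spare.
\end{rem}

\begin{rem}
If $\bfX$ takes at most $K$ values, then $H_2(\bfX)\le\log K$. The function
$h\mapsto\rme^{-2h}\max\{2/\pi,h/6\}$ decreases on $[0,\infty)$, so
\begin{equation}
\bfJ(\bfX+\bfZ)\succeq\frac{\log K}{6K^2}\,\bfI_n.
\end{equation}
For $n=1$ this exceeds Stam's bound $K^{-2}$ once $K\ge404$. The corresponding
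threshold in \cite{BD} is $\rme^{\pi^2}\approx1.9\cdot10^4$.
\end{rem}

\subsection{The Optimal Constant for Large Entropy}\label{sec:constant}
With a sharper bound on $\int f^2$, the chain \eqref{eq:key} loses nothing to
leading order.

\begin{prop}\label{prop:constant}
For $h>0$, let $c(h)$ be the infimum of
\begin{equation}
\frac{J(X+Z)}{H_2(X)\,\rme^{-2H_2(X)}}
\label{eq:ratio}
\end{equation}
over discrete real random variables with $H_2(X)\ge h$. Then
$\lim_{h\to\infty}c(h)=6/\pi^2$.
\end{prop}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Discussion and Conclusions}\label{sec:discussion}
The Barletta--Dytso theorem follows from the positivity of the Fej\'er kernel,
one chord of the exponential function, and Plancherel's identity. The improved
constant carries over to the consequences of the theorem drawn in \cite{BD},
including the bounds on the support of the scalar least favorable prior and on
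the minimum mean-square error. By Proposition~\ref{prop:constant}, the order
$H\rme^{-2H}$ is optimal, and $1/6$ cannot be replaced by a number larger than
$6/\pi^2$. We have not shown that $6/\pi^2$ is admissible at every finite
entropy.

\appendix[Proof of Proposition~\ref{prop:constant}]
Write $H=H_2(X)$, $\eta=\rme^{-H}$ and $J=J(X+Z)$. Let $f$ and $F$ be the
density and the distribution function of $X+Z$.

\emph{Lower bound.} Integrating by parts and using Cauchy--Schwarz with
$\int(F-\frac12)^2f=\frac1{12}$, we get
\begin{equation}
\int f^2=-\int\left(F-\frac12\right)f'\le\sqrt{\frac J{12}}.
\label{eq:nagy}
\end{equation}
This is a case of an inequality of Sz.-Nagy \cite{nagy}; see also \cite{BR}.
Using it for the first term in \eqref{eq:plancherel_step} improves
\eqref{eq:key} to $T\eta\le\pi\sqrt J\,(3^{-1/2}+\lambda J)$. With
$T^2=2H-\log H$ and $x=J/(T\eta)^2$, this becomes
\begin{equation}
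1\le\pi\sqrt x\left(\frac1{\sqrt3}+\frac xH\right).
\end{equation}
Thus either $x\ge1$ or $x\ge\pi^{-2}(3^{-1/2}+H^{-1})^{-2}$. The ratio
\eqref{eq:ratio} equals $xT^2/H$, so $\liminf_{h\to\infty}c(h)\ge6/\pi^2$.

\emph{Upper bound.} We sample a wide logistic density, for which
\eqref{eq:nagy} is an equality, on a fine lattice. Let $\delta\downarrow0$ and
set
\begin{equation}
a=\delta^{-2}\rme^{-2\pi^2/\delta^2},\qquad
g(y)=\frac{a}{4\cosh^2(ay/2)},\qquad
\bbP(X=j\delta)=\kappa\,\delta\,g(j\delta),\quad j\in\bbZ,
\end{equation}
where $\kappa$ is a normalizing constant. With $s=g'/g=-a\tanh(ay/2)$, direct
computation gives
\begin{equation}
|s|\le a,\qquad |g''|\le a^2g,\qquad
\int s^2g=\frac{a^2}3,\qquad \int g^2=\frac a6.
\end{equation}
All error terms below are uniform in $y$. For $a\le1$, the first two bounds
and Taylor's formula yield, for all $z\in\bbR$,
\begin{equation}
g(y+z)=g(y)\big(1+s(y)z+O(a^2z^2\rme^{|z|})\big).
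\label{eq:taylor}
\end{equation}
Put $z_j=j\delta-y$ and $m_r(y)=\delta\sum_jz_j^r\phi(z_j)$. Poisson summation
gives
\begin{equation}
m_0(y)=\sum_{\ell\in\bbZ}\rme^{-2\pi^2\ell^2/\delta^2}\rme^{2\pi\rmi\ell y/\delta}.
\end{equation}
Since $m_1=m_0'$ and $m_2=m_0+m_0''$, we obtain $m_0=1+o(1)$,
$m_1=O(a\delta)$ and $m_2=1+O(a)$. The sums
$\delta\sum_j(z_j^2+|z_j|^3)\rme^{|z_j|}\phi(z_j)$ are uniformly bounded for
$\delta\le1$. Inserting \eqref{eq:taylor} into
$f(y)=\kappa\delta\sum_jg(y+z_j)\phi(z_j)$ and
$f'(y)=\kappa\delta\sum_jg(y+z_j)z_j\phi(z_j)$ therefore gives
\begin{align}
f&=\kappa g\big(m_0+sm_1+O(a^2)\big)=\kappa g\,(1+o(1)),\\
f'&=\kappa g\big(m_1+sm_2+O(a^2)\big)=\kappa g\,(s+o(a)).
\end{align}
Integrating the first line shows that $\kappa\to1$, and then
$J=\int(f')^2/f\sim a^2/3$. A Riemann sum of mesh $a\delta$ in the variable
$ay$ gives $\eta=\kappa^2\delta^2\sum_jg(j\delta)^2\sim a\delta/6$, so that
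$H\sim2\pi^2/\delta^2\to\infty$. Consequently,
\begin{equation}
\frac{J}{H\eta^2}\sim
\frac{a^2/3}{(2\pi^2/\delta^2)(a\delta/6)^2}=\frac6{\pi^2},
\end{equation}
and $c(h)\le6/\pi^2$ for every $h>0$. \hfill\IEEEQED

\end{document}
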